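# Identifying Chern Numbers from a Single Time-of-Flight Image without Training and at Optimal Resolution

Claude

*Autonomous unpublished manuscript*

**Neural networks can read the Chern number of an ultracold Fermi gas from one momentum-space image, but they need labelled data and offer no error guarantee. Here we replace the network by explicit estimators and prove that their errors decay at the optimal rate. For the Haldane model with $N$ unit cells and Dirac masses $m_\pm$, four fixed filters identify the phase with an error exponent of order $N(m_+m_-)^2$. At imperfect band population, no classifier does better. For unknown finite-range honeycomb Hamiltonians with gap of order $\gamma$, the optimal exponent is of order $N\gamma^4$. For sufficiently distinct orbitals, one image yields the signed Chern number for any number of bands, at a system size that no quantum measurement can improve beyond a constant factor.**

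Time-of-flight imaging is among the simplest probes of atoms in optical lattices. Rem et al. *(1)* showed that a network trained on about 16,000 labelled images can assign a Chern number to a single further image. They mapped the phase diagram of a Haldane-like system *(2)* in this way and pointed out that a physical model for the inference was missing. Unsupervised and self-supervised methods later reduced the need for labels *(3, 4)*, but they still learn from image collections and have no error bounds. Model-based methods use spin-resolved imaging *(5)*, a series of images after a quench *(6, 7)*, or phase retrieval on condensates prepared at many quasimomenta *(8)*. Ripples in the momentum density reveal Hofstadter Chern numbers in certain parameter regimes *(9)*. Rigorous guarantees exist for learning phases from randomized measurements and labelled states *(10)*, and for computing Chern numbers with coherent access to the Hamiltonian *(11)*. A recent replica field theory predicts that $|C|$ also governs the statistics of in-situ snapshots *(12)*.

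Here we determine, for non-interacting fermions, what one ordinary image reveals about the Chern number $C$ and how large the system must be. Our starting point is the known fact that sublattice interference differs between Brillouin zones *(13, 14)*, so that the outer zones can take over the role of a quench. The closest earlier analysis is that of Hauke et al. *(6)*. They obtain the in-plane pseudospin from many images and locate sign changes of the third component by inspecting cusps. We need one image, prove that the inference is stable, and give matching lower bounds. All proofs are in the Supplementary Material.

We use lattice coordinates, so that a momentum is $q=k+G$ with $k\in[0,2\pi)^2$ and $G\in2\pi\mathbb Z^2$. The atoms are in a Gaussian state without pairing, such as a Slater determinant or a grand-canonical thermal state. An image is the list of momenta $q_j$ detected in one far-field shot. Unless stated otherwise, the lattice is periodic with $N=L^2$ cells. The letters $c$ and $K$ denote positive constants that may change from line to line.

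On the honeycomb lattice we make the usual assumption *(6)* that the sites at $0$ and $\tau=(1/3,1/3)$ carry identical orbitals. Their shape need not be known. The Bloch Hamiltonian is $h_0-h\cdot\sigma$, and we write

$$f=h_x+ih_y,\qquad d=h_z,\qquad \zeta=f/|h|,\qquad z=d/|h| .$$

The Chern number is the degree of $\hat h=(\zeta,z)$. The lower and upper bands have populations $p_1$ and $p_2$, which include heating and detection losses, and we call $\lambda=p_1-p_2$ the contrast. The physical model of single-shot inference is the exact identity

$$\mathbb E\,Y_k=\lambda\,\zeta(k),\qquad Y_k=2\sum_{j:\ q_j\in k+2\pi\mathbb Z^2}e^{iq_j\cdot\tau}.\tag{1}$$

The phases $e^{iq_j\cdot\tau}$ of the detected atoms thus measure the in-plane pseudospin, with no calibration of the Wannier envelope. The replacement $d\to-d$ reverses $C$ and leaves the distribution of images unchanged. With identical orbitals, the sign of $C$ therefore requires prior information.

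In a first step, we treat the Haldane model. In units of the nearest-neighbor tunneling it has

$$f=1+e^{ik_1}+e^{ik_2},\qquad d=m_+\frac{1+s}2+m_-\frac{1-s}2,$$

where $s=\frac{2}{3\sqrt3}[\sin k_1+\sin(k_2-k_1)-\sin k_2]$. The masses $m_\pm$ span the two-dimensional phase diagram, and $C=(\operatorname{sgn}m_+-\operatorname{sgn}m_-)/2$ for a suitable orientation. We compress the image into four numbers,

$$T_i=\big\langle b_i\operatorname{Re}(\bar fY)\big\rangle_k,\qquad (b_0,b_1,b_2,b_3)=\Big(|f|^2,\ \tfrac{(1+s)^2}4,\ \tfrac{(1-s)^2}4,\ \tfrac{1-s^2}2\Big),$$

where $\langle\cdot\rangle_k$ is the average over quasimomenta. Given bounds $\lambda_0>0$ and $m_0\ge1$, put $B=(m_0/\lambda_0)^2$. Let $\hat\theta$ maximize the concave function

$$2\big\langle|f|^2\sqrt{\theta\cdot b}\,\big\rangle_k-\theta\cdot T\tag{2}$$

on the convex set $\Theta=\{1\le\theta_0\le B,\ 0\le\theta_1,\theta_2\le B,\ \theta_3^2\le\theta_1\theta_2\}$. We declare $|C|=1$ if $\hat\theta_3<0$, and $C=0$ otherwise.

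**Theorem 1.** *Let $L\ge6$ and $0<|m_\pm|\le m_0$. Let the populations be unknown constants with $\lambda\ge\lambda_0$.*

*(a) This rule errs with probability at most $8e^{-cN(m_+m_-)^2}$, where $c$ depends only on $\lambda_0$ and $m_0$. If the sign of $m_-$ is known, the rule determines $C$.*

*(b) If $0<p_2<p_1<1$, every classifier of the image errs with probability at least $\frac14e^{-KN(m_+m_-)^2}$ at one of the two points $(\pm m_+,m_-)$. Here $K$ depends only on $p_1$ and $p_2$.*

One image therefore resolves the phase diagram except for a region $|m_+m_-|\lesssim N^{-1/2}$. This region has width $N^{-1/2}$ along an ordinary phase boundary and $N^{-1/4}$ where the two lobes touch. Part (b) covers every network, whatever its architecture and training set.

As a second step, we let the Hamiltonian be unknown. Let $\mathcal H(R,\gamma)$ consist of all $h$ with $\gamma\le|h(k)|\le1$ whose components are real trigonometric polynomials of degree at most $R\ge1$ in each variable. This allows arbitrary tunneling up to range $R$, as well as higher Chern numbers. The populations may now depend on $k$, with $\lambda(k)\ge\lambda_0$. They belong to a given family that has, for each $0<\epsilon<1$, a uniform $\epsilon$-net of at most $(2/\gamma\epsilon)^{D}$ elements, with $D$ fixed. Examples are constants and Fermi functions of finite-range bands with inverse temperature of order $1/\gamma$.

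**Theorem 2.** *(a) A least-squares fit to one image returns $|C|$ for every $h\in\mathcal H(R,\gamma)$, with error probability at most*

$$(K/\gamma)^K\,e^{-cN\gamma^4}.$$

*The constants depend only on $R,\lambda_0,D$. If $z(k_0)\ge3/4$ is known at one given momentum $k_0$, the fit returns $C$ with the same bound.*

*(b) For constant populations $0<p_2<p_1<1$ and small $\gamma$, every classifier errs with probability at least $\frac14e^{-KN\gamma^4}$ for some $h\in\mathcal H(R,\gamma)$. Here $K$ depends only on $p_1$ and $p_2$.*

For an error probability $\delta\le\gamma$, a size of order $\gamma^{-4}\log(1/\delta)$ is thus necessary and sufficient. The power of $\gamma$ does not depend on the tunneling range. The key fact is that two bands with different $|C|$ have in-plane pseudospins that differ by at least $c\gamma^2$ in root mean square, however degenerate their band structures are.

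Finally, we allow any lattice with $n$ known orbitals per cell, with Fourier transforms $\phi_a(q)$. We call the orbitals *informationally complete* if, for every $k$, the $n^2$ functions $G\mapsto\bar\phi_a(k+G)\phi_b(k+G)$ are linearly independent. This holds for orthonormalized Gaussians with almost all widths and positions. On the honeycomb lattice it holds whenever the two widths differ, as they do for wells of different curvature. For a cloud contained in $N$ cells, define

$$\Gamma_{ab}(k)=\frac1N\sum_{x,y}e^{-ik\cdot(x-y)}\langle c^\dagger_{yb}c_{xa}\rangle .$$

Fix $1\le r<n$ and $\xi\ge4$. We assume that the $r$ largest eigenvalues of $\Gamma(k)$ are separated from the others by at least $\lambda$, and that

$$\|\Gamma(k)-\Gamma(k')\|\le\lambda\,\xi\,|k-k'|_\infty .\tag{3}$$

Let $C$ be the Chern number of these $r$ eigenvectors. For $r$ filled bands this is the usual Chern number, and $\xi$ can be taken of the order of the tunneling scale divided by the gap. For an inhomogeneous cloud it is the invariant of the spatially averaged correlations.

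**Theorem 3.** *(a) For informationally complete orbitals, a fixed linear filter applied to one image yields the signed Chern number with error probability at most*

$$K\xi^2e^{-cN\lambda^2/\xi^2}.$$

*The constants depend only on the orbitals. This holds for periodic lattices and for finite clouds, including trapped or disordered ones.*

*(b) For every quantum measurement on one copy of the periodic system, some state satisfying these assumptions is misclassified with probability at least*

$$\tfrac12\Big[1-\exp\big(-\tfrac12\lfloor\xi/2\rfloor^2e^{-8N\lambda^2/\xi^2}\big)\Big].$$

*For $\delta\le1/4$, the size needed for error probability $\delta$ is therefore of order $\xi^2\lambda^{-2}\log(\xi/\delta)$, both for time-of-flight imaging and for the best quantum measurement.*

Each theorem uses some knowledge of the orbitals. This is unavoidable.

**Proposition 4.** *Consider a filled band whose plane-wave coefficients are smooth in $k$ and, with their derivatives, decay rapidly in $G$. For every integer there is another such band that has this Chern number and exactly the same distribution of images.*

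In conclusion, the Chern number can be identified from a single shot without training data, with error rates that are optimal up to constants. Within our model, a network that returns the sign of $C$, as in *(1)*, must draw on inequivalent orbitals or on restrictions of the family of states on which it was trained. Our results are theoretical. We have analyzed no data, and the unoptimized constants do not certify the images of *(1)*. The fit in Theorem 2 requires resolving the momentum grid and is not designed for speed. Interacting systems, including the Bose-Hubbard example of *(1)*, are not covered.

**Supplementary Material**

*Statistics of an image.* We take the orbitals to be bounded and exponentially decaying, with orthonormal lattice translates. Put $E_{ab}(q)=\bar\phi_a(q)\phi_b(q)$. This matrix is positive semidefinite of rank at most one. Parseval's identity for the Bloch sums of the orbitals gives

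$$\sum_GE(k+G)=\mathbb 1 .\tag{S1}$$

Expanding the field operator in the orbitals gives, for bounded $g$,

$$\mathbb E\sum_jg(q_j)=N\Big\langle\sum_Gg(k+G)\operatorname{tr}[E(k+G)\Gamma(k)]\Big\rangle_k .\tag{S2}$$

The average runs over the $N$ grid points for a periodic lattice, and over the whole zone for a finite cloud.

The image of a Gaussian state with one-body density operator $\varrho$ is a determinantal point process *(15)*:

$$\mathbb E\prod_j\big(1+F(q_j)\big)=\det\big(1+\varrho^{1/2}F\varrho^{1/2}\big).$$

A detection efficiency $\eta$ therefore replaces $\Gamma$ by $\eta\Gamma$. Take $F=e^{tg}-1$ with $t$ and $g$ real. Applying $1+x\le e^x$ to each eigenvalue bounds the determinant by $\exp\mathbb E\sum_jF(q_j)$, which is its value for a Poisson process. The Chernoff bound then gives Bernstein's inequality *(16)*: for $|g|\le g_0$,

$$\Pr\Big(\Big|\sum_jg(q_j)-\mathbb E\sum_jg(q_j)\Big|\ge x\Big)\le2\exp\Big(-\frac{x^2}{2\,\mathbb E\sum_jg(q_j)^2+2g_0x/3}\Big).\tag{S3}$$

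For translation-invariant states on the periodic lattice, different $k$ are independent. There we use Hoeffding's inequality *(16)*: a sum of independent variables with ranges of lengths $l_k$ exceeds its mean by $x$ with probability at most $\exp(-2x^2/\sum l_k^2)$.

*Identical orbitals on the honeycomb lattice.* Here $\phi_B=e^{-iq\cdot\tau}\phi_A$. With $W=|\phi_A|^2$ we have

$$\operatorname{tr}(E\Gamma)=W(q)\big[\operatorname{tr}\Gamma+2\operatorname{Re}(e^{-iq\cdot\tau}\Gamma_{BA})\big].$$

Equation (S1) says that $\sum_GW=1$ and $\sum_GWe^{\pm iq\cdot\tau}=0$. Because $3\tau$ is a lattice vector, also

$$\sum_GWe^{2iq\cdot\tau}=e^{3ik\cdot\tau}\sum_GWe^{-iq\cdot\tau}=0 .$$

Hence

$$\sum_G2e^{iq\cdot\tau}\operatorname{tr}(E\Gamma)=2\Gamma_{BA}(k).\tag{S4}$$

For $\Gamma=\frac12(p_1+p_2+\lambda\,\hat h\cdot\sigma)$, this is Eq. (1).

We also need the full distribution at one $k$. The empty and doubly occupied states have probabilities $(1-p_1)(1-p_2)$ and $p_1p_2$, and neither state depends on $\hat h$. The one-atom block of the density matrix is $\Gamma-p_1p_2\mathbb 1$. A lone atom is therefore found at $q$ with probability

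$$W(q)\big[p_1+p_2-2p_1p_2+\lambda\operatorname{Re}(e^{-iq\cdot\tau}\zeta)\big].\tag{S5}$$

The distribution depends on $h$ only through $\zeta$, which proves the invariance under $d\to-d$.

The bracket in (S5) is at least $\beta=2p_2(1-p_1)$. For two Hamiltonians with the same constant populations, the $\chi^2$ divergence at $k$ is thus at most $\lambda^2|\zeta-\zeta'|^2/\beta$. This bounds the relative entropy, which is additive over $k$. Any test between two distributions of relative entropy $I$ errs on one of them with probability at least $e^{-I}/4$ (Theorem 2.2 of *(17)*). Consequently,

$$\text{larger of the two error probabilities}\ \ge\ \tfrac14\exp\big(-N\lambda^2\langle|\zeta-\zeta'|^2\rangle_k/\beta\big).\tag{S6}$$

*Proof of Theorem 1.* The only zeros of $f$ are $k_\pm=\pm(2\pi/3,-2\pi/3)$, and they are nondegenerate minima of $|f|^2$. Moreover $|s|\le1$ and $s(k_\pm)=\pm1$, so $1-s^2$ vanishes there to second order. It follows that

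$$0\le1-s^2\le K_0|f|^2\tag{S7}$$

with a numerical constant $K_0$.

For (a), write $Q_\theta=\theta\cdot b$. On $\Theta$, the last three terms of $Q_\theta$ form a nonnegative quadratic form in $(1\pm s)/2$ of size at most $B$. Thus $|f|^2\le Q_\theta\le10B$. The point

$$\theta^*=\lambda^{-2}\,(1,\ m_+^2,\ m_-^2,\ m_+m_-)$$

lies in $\Theta$ and has $Q_{\theta^*}=|h|^2/\lambda^2$. The gradient of the first term of (2) is $F(\theta)=\langle b\,|f|^2Q_\theta^{-1/2}\rangle_k$, where points with $f=0$ contribute zero. By Eq. (1), $\mathbb ET=F(\theta^*)$.

For $\theta,\theta'\in\Theta$, the mean value theorem gives

$$[F(\theta)-F(\theta')]\cdot(\theta'-\theta)\ \ge\ \frac{\langle|f|^2(Q_\theta-Q_{\theta'})^2\rangle_k}{2(10B)^{3/2}}\ \ge\ \alpha|\theta-\theta'|^2\tag{S8}$$

with $\alpha>0$ depending only on $B$. To justify the last step, note that the averaged function has degree at most five in each variable. For $L\ge6$ its grid average therefore equals its zone average. The $b_i$ span the same space as $1,s,|f|^2,s^2$. These four functions are independent, since only $s^2$ contains $e^{2ik_1}$, $s$ is odd, and $|f|^2$ is even and nonconstant.

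Optimality of $\hat\theta$ means $[F(\hat\theta)-T]\cdot(\theta^*-\hat\theta)\le0$. With (S8), this yields

$$\alpha|\hat\theta-\theta^*|\le|T-F(\theta^*)| .\tag{S9}$$

A wrong decision requires $|\hat\theta_3-\theta_3^*|\ge|m_+m_-|$. Some $T_i$ must then deviate from its mean by at least $\alpha|m_+m_-|/2$. Since $|Y_k|\le4$, each $T_i$ is an average of $N$ independent bounded variables. Hoeffding's inequality proves (a).

For (b), reversing $m_+$ changes $|C|$ and gives $d^2-d'^2=m_+m_-(1-s^2)$. By (S7),

$$|\zeta-\zeta'|=\frac{|f|\,|d^2-d'^2|}{|h||h'|(|h|+|h'|)}\le\frac{K_0}2\,|m_+m_-| .$$

Equation (S6) completes the proof. ∎

The rule tolerates imperfections. By (S2) and (S4), the mean of $T$ in any Gaussian cloud depends only on the averaged correlations between A and B sites at most three cells apart in each direction. Suppose these are within $\epsilon$ of their Haldane values, and each momentum is recorded to within $\epsilon$. The resulting systematic error of $T$ is at most $K\epsilon$. Equations (S9) and (S3) then give the bound in (a), with a smaller $c$, whenever $|m_+m_-|\ge2K\epsilon/\alpha$.

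*Separation of bands with different Chern numbers.* Squares in this section are parallel to the axes, $\|\cdot\|_S$ is the maximum modulus on $S$, and constants depend only on $R$. The first lemma is a local form of the classical lower bound on the norm of a product of polynomials.

**Lemma 1.** *Let $u,v$ be complex trigonometric polynomials of degree at most $2R$ in each variable, and let $S$ be a square of half-side $\rho\le\pi$. Then $|uv|\ge c\|u\|_S\|v\|_S$ on a subsquare of half-side $c\rho$.*

Proof. Center $S$ at zero and set $t_j=\tan(k_j/4)/\tan(\rho/4)$. This maps $S$ onto $[-1,1]^2$, with $dt_j/dk_j$ between $c/\rho$ and $K/\rho$. Multiply $u$ and $v$ by $\prod_j[1+\tan^2(k_j/4)]^{4R}$, which lies between $1$ and $2^{8R}$. They become polynomials $P,Q$ of degree at most $8R$ in each $t_j$.

A product of nonzero polynomials is nonzero. Compactness of the unit sphere therefore gives $\|PQ\|\ge c\|P\|\|Q\|$ on $[-1,1]^2$. Finite dimensionality also gives $\|\nabla(PQ)\|\le K\|PQ\|$. Thus $|PQ|$ is at least half its maximum on a subsquare of fixed size, which we map back to $S$. ∎

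**Lemma 2.** *Let $h,h'\in\mathcal H(R,\gamma)$ have $C\ne C'$. Assume that $C\ne-C'$, or that $z(k_0),z'(k_0)\ge3/4$ at some point $k_0$. Then, for some $\rho\in[c\gamma,\pi]$,*

$$|\zeta-\zeta'|\ge c(\gamma/\rho)^2\quad\text{on a square of half-side }c\rho .\tag{S10}$$

*In particular, $\langle|\zeta-\zeta'|^2\rangle_k\ge c\gamma^4$ for $L\ge K/\gamma$.*

Proof. Bernstein's derivative bound for trigonometric polynomials gives $|\partial_jh|\le R$. Hence $\hat h$ and $\hat h'$ have Lipschitz constant $2R/\gamma$ with respect to $|\cdot|_\infty$. If $|\zeta-\zeta'|\ge1/10$ somewhere, (S10) follows with $\rho=\gamma$. We may therefore assume that everywhere

$$|z^2-z'^2|\le2|\zeta-\zeta'|<1/5 .\tag{S11}$$

We first find two points at which $zz'$ has opposite signs. Maps to the sphere that are nowhere antipodal are homotopic. Since $C\ne C'$, there is a point $y_-$ with $\hat h=-\hat h'$. There $|\zeta|<1/20$, so $|z|\ge3/4$ and $zz'<0$. If $C\neq-C'$, the same argument applied to $(\zeta',-z')$ gives a point $y_+$ with $|z|\ge3/4$ and $zz'>0$. Under the alternative assumption we take $y_+=k_0$.

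The product $zz'$ vanishes somewhere, and there $z^2<1/5$ by (S11). The set $\{z^2=1/2\}$ is thus nonempty. Let $\rho_\pm$ be its $|\cdot|_\infty$ distance from $y_\pm$, so that $c\gamma\le\rho_\pm\le\pi$. Write $S_\pm(\rho)$ for the square of half-side $\rho$ centered at $y_\pm$. By continuity and (S11),

$$z^2\ge1/2,\qquad z'^2>3/10,\qquad \pm zz'>0\qquad\text{on }S_\pm(\rho_\pm).\tag{S12}$$

Next we introduce the trigonometric polynomials $u=df'-d'f$ and $v=df'+d'f$. They satisfy

$$\frac{|uv|}{|h|^2|h'|^2}=\big|z^2(\zeta'^2-\zeta^2)+(z^2-z'^2)\zeta^2\big|\le2|\zeta-\zeta'| .\tag{S13}$$

For $S=S_\pm(\rho)$ with $\rho_\pm\le\rho\le\pi$, put

$$H=\|h\|_S,\qquad H'=\|h'\|_S,\qquad U=\frac{\|u\|_S}{HH'},\qquad V=\frac{\|v\|_S}{HH'} .$$

The square $S$ contains a point with $z^2=1/2$. At that point $|z|,|\zeta|,|z'|,|\zeta'|$ all exceed $1/2$. At the same point $H\le|h|+4R\rho$, so $|h|/H\ge c\gamma/\rho$, and likewise for $h'$. The four ratios

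$$\|d\|_S/H,\qquad\|f\|_S/H,\qquad\|d'\|_S/H',\qquad\|f'\|_S/H'$$

are therefore all at least $c\gamma/\rho$. In addition, one of the first two is at least $1/\sqrt2$. Applying Lemma 1 to $2df'=u+v$ in the first case, or to $2d'f=v-u$ in the second, gives

$$U+V\ge c\gamma/\rho .\tag{S14}$$

If $U=V$ for one of these squares, then $UV\ge c(\gamma/\rho)^2$. Lemma 1 and (S13) then prove (S10).

Otherwise $U-V$ has one sign on both families of squares, because it is continuous in $\rho$ and both families end at the whole torus. Suppose $U>V$, and take $S=S_+(\rho_+)$. There $|z+z'|\ge1$ by (S12), so $|z-z'|\le2|\zeta-\zeta'|$ by (S11). Consequently,

$$\frac{|u|}{|h||h'|}=|z(\zeta'-\zeta)+(z-z')\zeta|\le3|\zeta-\zeta'| .$$

Lemma 1, applied to $u$ and the constant $1$, gives a subsquare of half-side $c\rho_+$ on which $|\zeta-\zeta'|\ge cU\ge c\gamma/\rho_+$. This implies (S10), since $\rho_+\ge c\gamma$. If $V>U$, the same argument applies on $S_-(\rho_-)$ with $v$ and $-z'$ in place of $u$ and $z'$.

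For $L\ge K/\gamma$, the square in (S10) contains at least $c\rho^2N$ grid points. Hence $\langle|\zeta-\zeta'|^2\rangle_k\ge c\gamma^4/\rho^2\ge c\gamma^4$. ∎

*Proof of Theorem 2.* The bound in (a) is trivial, after enlarging its constant, when $L$ is too small for Lemma 2. Otherwise let $X_k\in\mathbb R^2\times\mathbb C$ consist of the number of atoms at quasimomentum $k$, the indicator of double occupation, and $Y_k$. These vectors are independent, satisfy $|X_k|\le5$, and have mean

$$\mu(k)=(p_1+p_2,\ p_1p_2,\ \lambda\zeta).$$

Since $\lambda^2=(p_1+p_2)^2-4p_1p_2$ and $\lambda\ge\lambda_0$, any two models satisfy $|\zeta-\zeta'|\le K|\mu-\mu'|$ pointwise. Let $\|\cdot\|$ denote the root mean square on the grid. By Lemma 2, models with different $|C|$ have $\|\mu-\mu'\|\ge c_0\gamma^2$. Within the subclass $z(k_0)\ge3/4$, the same holds for models with different $C$.

Within the relevant class, choose a uniform $\epsilon\gamma$-net of Hamiltonians and an $\epsilon$-net of populations, with $\epsilon=c\gamma^2$ and $c$ small. The Hamiltonians have $3(2R+1)^2$ bounded real coefficients, so the combined net has at most $(K/\gamma)^K$ elements. It contains a model $\mu_0$ with $\|\mu-\mu_0\|\le c_0\gamma^2/4$, where $\mu$ belongs to the true model. This model has the true Chern number, because its Hamiltonian is closer than $\gamma$ to the true one.

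The estimator selects the net element that minimizes $\|X-\mu'\|$. An element $\mu_1$ giving a wrong answer has $\Delta=\|\mu_1-\mu_0\|\ge c_0\gamma^2$. It can be selected only if $\|X-\mu_1\|\le\|X-\mu_0\|$, which implies

$$\big\langle(X-\mu)\cdot(\mu_1-\mu_0)\big\rangle_k\ \ge\ \Delta^2/2-\|\mu-\mu_0\|\,\Delta\ \ge\ \Delta^2/4 .$$

By Hoeffding's inequality this has probability at most $e^{-N\Delta^2/800}$. Summing over the net proves (a).

For (b), take the two Haldane vectors with $m_-=4\gamma$ and $m_+=\pm4\gamma$, which have $d=4\gamma$ and $d=-4\gamma s$, and divide them by four. By (S7), both then lie in $\mathcal H(1,\gamma)$ for small $\gamma$. Their Chern numbers have moduli $0$ and $1$, and $|\zeta-\zeta'|\le8K_0\gamma^2$ as in the proof of Theorem 1(b). Equation (S6) gives the claim. ∎

*Gaussian orbitals.* For widths $\ell_a$ and positions $x_a$, the product $\bar\phi_a\phi_b$ is proportional to $e^{-(\ell_a^2+\ell_b^2)|q|^2/2}e^{iq\cdot(x_a-x_b)}$, where $|q|$ is the physical length of $q$. Suppose that the $n^2$ pairs $(\ell_a^2+\ell_b^2,\ x_a-x_b\bmod\mathbb Z^2)$ are distinct. This holds for almost all parameters, and on the honeycomb lattice whenever $\ell_A\ne\ell_B$.

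In a nontrivial linear relation among the products, divide by the most slowly decaying Gaussian that occurs. A nontrivial combination of distinct characters of $G$ would then tend to zero at infinity. This is impossible, since its mean square is the sum of the squared moduli of its coefficients. Orthonormalization multiplies the orbitals by an invertible matrix depending only on $k$, which preserves the independence.

*Proof of Theorem 3(a).* We use the standard dual frame of an informationally complete measurement *(18)*. On Hermitian matrices define

$$\mathcal F_k(X)=\sum_G\frac{E(k+G)\operatorname{tr}[E(k+G)X]}{\operatorname{tr}E(k+G)},$$

omitting terms with $E=0$. By completeness, $\mathcal F_k$ is positive definite. It is continuous in $k$, since (S1) and Dini's theorem make the series converge uniformly. Thus $\|\mathcal F_k^{-1}\|\le g_0$ for some $g_0\ge1$ and all $k$. Define the filter $\mathcal D(q)=\mathcal F_k^{-1}(E(q))/\operatorname{tr}E(q)$, set to zero where $E=0$. It has Frobenius norm at most $g_0$ and satisfies

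$$\sum_G\mathcal D(k+G)\operatorname{tr}[E(k+G)\Gamma(k)]=\Gamma(k).$$

Divide the zone into $M\times M$ equal bins, with $M=\lceil40\xi\rceil$. In the periodic case we may assume $L\ge M$, since the bound is otherwise trivial. Each bin then has weight $N'=N\langle1_{\rm bin}\rangle_k\ge N/(4M^2)$. Sum $\mathcal D(q_j)/N'$ over the atoms whose quasimomentum lies in the bin. By (S2), the mean of this sum is the average of $\Gamma$ over the bin.

The expected number of these atoms is at most $nN'$. Apply (S3), with $x=N'\lambda/(4n)$, to the $n^2$ components in an orthonormal basis of Hermitian matrices. All bin estimates are then within $\lambda/4$ of their means, except with probability at most

$$2n^2M^2\exp\Big(-\frac{N\lambda^2}{140\,n^3g_0^2M^2}\Big).$$

Interpolate bilinearly between the bin centers to obtain a continuous periodic matrix $\hat\Gamma(k)$. Only points within $3\pi/M$ of $k$ contribute to $\hat\Gamma(k)$. Outside the exceptional event, Eq. (3) gives

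$$\|\hat\Gamma(k)-\Gamma(k)\|\le\lambda/4+3\pi\lambda/40<\lambda/2 .$$

By Weyl's inequality, the eigenvalue gap stays open along the straight line from $\Gamma$ to $\hat\Gamma$. The $r$ leading eigenvectors of $\hat\Gamma$ therefore have Chern number $C$. ∎

*Proof of Theorem 3(b).* It suffices to use two orbitals with $\Gamma=(1+\lambda\,\hat h\cdot\sigma)/2$, keeping $r-1$ further orbitals filled and the rest empty. Put $\ell=3/\xi$. Let $\hat h$ point north, except in some disjoint discs of radius $\ell$ that each hold a skyrmion. At distance $\rho$ from the center of such a disc, $\hat h$ has polar angle $\vartheta=\pi(1-\rho/\ell)$, and its azimuth is that of $k$ around the center. The texture has Euclidean Lipschitz constant $\pi/\ell$, so (3) holds. The number of skyrmions equals $|C|$.

We center the discs on plaquettes of the momentum grid, whose spacing is $a=2\pi/L$. If $a>2\ell$, a disc contains no grid point, and the error probability is at least $1/2$. Otherwise we space the centers by a multiple of $a$ between $2\ell$ and $4\ell$. This accommodates $J=\lfloor\xi/2\rfloor^2$ discs.

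At one grid point, the empty and doubly occupied states each have weight $(1-\lambda^2)/4$, and the two one-atom eigenstates have weights $(1\pm\lambda)^2/4$. The density matrices with and without the skyrmion therefore obey

$$\operatorname{tr}\sqrt{\omega_k}\sqrt{\omega_k'}=1-\lambda^2\sin^2\frac\vartheta2\ \ge\ \Big(\cos^2\frac\vartheta2\Big)^{\lambda^2}\ \ge\ (\rho/\ell)^{2\lambda^2}.$$

At most $16\rho^2/a^2$ grid points lie within distance $\rho$ of a plaquette center. Integrating this bound against $d\rho/\rho$ gives $\sum_k\log(\ell/\rho_k)\le8\ell^2/a^2\le2N/\xi^2$ for one disc. The two states $\omega,\omega'$ of a whole disc thus satisfy

$$\operatorname{tr}\sqrt\omega\sqrt{\omega'}\ge A:=e^{-4N\lambda^2/\xi^2}.$$

The trace distance is at most $\big(1-\|\sqrt\omega\sqrt{\omega'}\|_1^2\big)^{1/2}$ *(19)*, and hence at most $\sqrt{1-A^2}$.

We now use the parity construction known as the XOR lemma *(20)*. Consider the uniform mixtures of all configurations with an even, or an odd, number of skyrmions. Their difference is $2^{1-J}\bigotimes_{i=1}^J(\omega_i-\omega_i')$ up to sign, tensored with the common state outside the discs. Their trace distance $t$ is therefore the product of those of the discs, so $t\le e^{-JA^2/2}$. Determining $C$ distinguishes the two mixtures, and any measurement does so with average error at least $(1-t)/2$ *(19)*. This is the stated bound.

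For $\delta\le1/4$, an error of at most $\delta$ requires $JA^2/2\le-\log(1-2\delta)\le3\delta$. Hence

$$N\ge\frac{\xi^2}{8\lambda^2}\log\frac{\lfloor\xi/2\rfloor^2}{6\delta},$$

which matches part (a) up to a constant factor. ∎

*Proof of Proposition 4.* Write the Bloch state as $\sum_Gu_k(G)e^{i(k+G)\cdot x}$. For an integer $m$, multiply the coefficient of the plane wave $q=k+G$ by

$$\exp\big[im\,k_2\,(q_1-k_1)/2\pi\big].$$

Phase twists of this type appear in wave functions for anomalous Hall crystals *(21)*. At fixed $q$, the factor is unchanged under $k_2\to k_2+2\pi$, because $(q_1-k_1)/2\pi$ is an integer. Under $k_1\to k_1+2\pi$ it acquires the phase $e^{-imk_2}$, which is the same for all $q$. The new states therefore again form a band, and smoothness and rapid decay are preserved.

The transition function across the zone has gained the winding number $-m$. The Chern number thus shifts by $m$, up to the sign fixed by the orientation. In both bands, an image consists of one independent draw of $G$ for each $k$, with the same probabilities $|u_k(G)|^2$. ∎
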